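\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{proposition}[Th]{Proposition}
\newtheorem{lemma}[Th]{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sq}{{\mathfrak S_q}}
\newcommand{\Av}{\mathrm{Av}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\fin}{\hfill$\Box$\medskip}
\allowdisplaybreaks

\begin{document}
\title{On the uniform convergence of the leapfrog scheme for stochastic wave equations in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the leapfrog finite difference scheme for the wave equation in dimensions two and three, with Lipschitz coefficients and a multiplicative Gaussian noise of space covariance $|x|^{-\alpha}$, converges in the maximum norm, in all moments and almost surely. This holds for the whole range $0<\alpha<2$ in which the solution is a function. The order is $(2-\alpha)/3$, up to an arbitrarily small loss, and cannot be improved. In dimension three with $\alpha<1$, we obtain this order for slightly smoother coefficients, and the order $(2-\alpha)/(4-\alpha)$ for Lipschitz ones.
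\end{abstract}

\section{Introduction}

The pointwise behaviour of finite difference schemes for stochastic wave equations has been analysed in space dimension one. L.~Quer-Sardanyons and M.~Sanz-Sol\'e \cite{QS} discretized the Laplacian in
\begin{equation}\label{wave}
\partial_t^2u=\Delta u+\sigma(u)\,\dot F+b(u),\qquad u(0)=u_0,\quad \partial_tu(0)=v_0,
\end{equation}
on an interval, with Lipschitz coefficients and a space-time white noise $\dot F$. For regular data they obtained every order less than $1/3$, in all moments and almost surely, uniformly in $(t,x)$. D.~Cohen and L.~Quer-Sardanyons \cite{CQ} extended this to a fully discrete scheme. J.~B.~Walsh \cite{W} reached the order $1/2$ by taking equal meshes in space and time, a choice that the stability condition excludes in higher dimension.

In dimension $d\ge2$, the known error bounds are stated in Hilbert norms of the space variable. M.~Kov\'acs, S.~Larsson and F.~Saedpanah \cite{KLS} treated linear finite elements with additive noise. R.~Anton, D.~Cohen, S.~Larsson and X.~Wang \cite{ACLW} allowed a multiplicative noise; for a solution with $\beta$ derivatives in $L^2$ and a mesh $h$, their space error is $h^{2\beta/3}$ in $L^2(\Omega;L^2)$. Later works give bounds with the supremum over time inside the expectation \cite{KV}, deal with rough data \cite{CLS}, or prove almost sure convergence of spectral schemes on the sphere \cite{CDL}. When the solution has less than one derivative, neither Sobolev embeddings nor inverse inequalities turn such estimates into bounds in the maximum norm.

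Here we consider (\ref{wave}) on $\RR^d$, $d\in\{2,3\}$, with a noise that is white in time and has the Riesz covariance $|x|^{-\alpha}$, $0<\alpha<2$. The solution was constructed by R.~C.~Dalang \cite{D}. It is H\"older continuous of every order less than $1-\alpha/2$; for $d=3$ this is due to R.~C.~Dalang and M.~Sanz-Sol\'e \cite{DS}. To our knowledge, it was not known whether the standard finite difference scheme converges uniformly to this continuous random field. Let $U$ be the leapfrog approximation with space mesh $h$ and time mesh proportional to $h$. We prove in section \ref{conv} that for every compact set $D$, every $P<\infty$ and every $\eps>0$,
\begin{equation}\label{rate}
\Big(\E\max_{t_i\le T,\ x\in D\cap h\ZZ^d}|U_i(x)-u(t_i,x)|^P\Big)^{1/P}\le C\,h^{\frac{2-\alpha}{3}-\eps},
\end{equation}
together with a lower bound $c\,h^{(2-\alpha)/3}$. Lipschitz coefficients suffice if $d=2$, or if $d=3$ and $\alpha\ge1$. If $d=3$ and $\alpha<1$, we prove (\ref{rate}) when $\sigma'$ and $b'$ are $\frac14$-H\"older continuous. For merely Lipschitz coefficients we get in that case the exponent $(2-\alpha)/(4-\alpha)$, and we do not know whether it is optimal.

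As in the work of I.~Gy\"ongy \cite{G} on the heat equation, and of A.~Millet and P.-L.~Morien \cite{MM} for Riesz noise, we bound the error through the difference between the exact and discrete Green functions, measured in the norm given by the covariance. For moments of order greater than two, the usual next step is to replace this difference by its absolute value. That step is too costly for waves. The discrete Green function oscillates, which is the reason why such schemes are unstable in the maximum norm \cite{BTW}. For $d=3$, Plancherel's identity bounds its total variation by $h^{-1/2}$, and even after multiplication by the H\"older modulus $h^{1-\alpha/2}$ this does not tend to zero if $\alpha\ge1$. One has to show that $\sigma(U)$ does not resonate with the oscillations.

We do this by using that a translation of $U$ amounts to a translation of the noise. Translating its low frequencies is a small perturbation, which we control in $L^p$ for $p<6$. Translating its high frequencies is a rotation of a Gaussian vector. A Poincar\'e inequality for rotations, which involves first derivatives only, reduces its effect to bounds for the derivative of $U$ with respect to the noise, viewed as an operator. We obtain those bounds in weighted Schatten norms. Section \ref{green} contains the deterministic estimates, section \ref{transl} the probabilistic ones, and the appendix some auxiliary inequalities.

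Several ingredients are adapted from elsewhere. Increments of the Green function are transferred to the covariance in \cite{DS,HHN}. The proof of the rotation inequality begins with G.~Pisier's interpolation \cite{P2}, and our weights come from B.~Maurey's factorization argument \cite{M}. Random operator estimates for wave equations with multiplicative noise are used in \cite{CLO} to obtain pathwise well-posedness.

\section{Formulation of the problem}

Throughout, $d\in\{2,3\}$, $0<\alpha<2$ and $T>0$ are fixed, and
\[ s=1-\alpha/2,\qquad \jp k=(1+|k|^2)^{1/2},\qquad e_k(x)=e^{2\pi ik\cdot x},\qquad \theta_zg=g(\cdot+z).\]
The norm of $L^P(\Omega)$ is $\|\cdot\|_P$, and $P\ge2$. Let $F$ be a centered Gaussian noise with
\[ \E\,F(\varphi_1)F(\varphi_2)=\int_0^\infty\!dt\iint\varphi_1(t,y)f(y-z)\varphi_2(t,z)\,dy\,dz,\qquad f(x)=|x|^{-\alpha}.\]
We always assume that $\sigma,b:\RR\to\RR$ are Lipschitz and that $u_0,v_0\in C_b^4(\RR^d)$. In one case we also use the condition
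\begin{equation}\label{D}
\sigma,b\in C^1(\RR),\qquad |\sigma'(y)-\sigma'(z)|+|b'(y)-b'(z)|\le C|y-z|^{1/4}.
\end{equation}
The Green function $G(t)$ is the non-negative measure with Fourier transform $\hat G(t,k)=\sin(2\pi t|k|)/(2\pi|k|)$. If $u^0$ is the free wave with data $(u_0,v_0)$, equation (\ref{wave}) means
\begin{equation}\label{mild}
u(t,x)=u^0(t,x)+\int_0^t\!\!\int G(t-r,x-y)\big[\sigma(u(r,y))F(dr,dy)+b(u(r,y))\,dy\,dr\big].
\end{equation}
For any covariance $f\ge0$ whose spectral measure integrates $\jp k^{-2}$, this equation has a unique solution. It is the limit of the Picard iterates, and $\sup_{t\le T,x}\|u(t,x)\|_P<\infty$ for all $P$; see \cite{D,DQ}.

\subsection{The leapfrog scheme}
Fix $0<\kappa<d^{-1/2}$. For an integer $n$, set $h=1/n$, $\tau=\kappa h$ and $t_j=j\tau$. For $x\in h\ZZ^d$, let $C_x=x+[-\frac h2,\frac h2)^d$ and $\xi_j(x)=h^{-d}F([t_j,t_{j+1})\times C_x)$. Let $\Delta_hg(x)=h^{-2}\sum_{|y-x|=h}(g(y)-g(x))$ be the nearest neighbour Laplacian. The scheme is defined on $h\ZZ^d$ by $U_{-1}=u_0-\tau v_0$, $U_0=u_0$ and
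\begin{equation}\label{scheme}
U_{j+1}-2U_j+U_{j-1}=\tau^2\Delta_hU_j+\tau^2b(U_j)+\tau\sigma(U_j)\,\xi_j,\qquad j\ge0.
\end{equation}
Time indices are always restricted by $t_j\le T$. For fixed $n$, all moments of $U_j(x)$ are finite, so it is enough to consider large $n$.

\subsection{Reduction to a periodic equation}\label{red}
Let $D$ be compact. The restrictions of $u$ and $U$ to $[0,T]\times D$ are determined by the data and the noise in a ball that does not depend on $n$. For an integer $L$, the field $u(Lt,Lx)$ solves (\ref{wave}) with coefficients $L^{(3-\alpha)/2}\sigma$ and $L^2b$, and with a noise of the same law. The same scaling turns (\ref{scheme}) into the scheme with mesh $h/L$ for the new equation. We can therefore make the ball as small as we wish.

By Lemma \ref{embed}, the law of the noise in a small ball does not change if $|x|^{-\alpha}$ is replaced by a suitable $\ZZ^d$-periodic covariance such that
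\begin{equation}\label{fk}
f=\sum_{k\in\ZZ^d}f_ke_k\ge0,\qquad c\jp k^{\alpha-d}\le f_k\le C\jp k^{\alpha-d}.
\end{equation}
The data can be made periodic without being changed near the ball, and constant data are left as they are. None of this alters the joint law of $u$ and $U$ on the set of interest. {\it From now on, all proofs and all auxiliary statements concern the equation on $\TT^d=\RR^d/\ZZ^d$ under (\ref{fk}).} In particular, both theorems below also hold for that equation.

Let $\FF g(k)$ be the Fourier coefficients of a distribution $g$ on $\TT^d$, and for $0<\beta<2$ set $\|g\|_{(\beta)}^2=\sum_k\jp k^{\beta-d}|\FF g(k)|^2$. Note that $\sup_{t\le T}\|G(t)\|_{(\beta)}<\infty$. For predictable $Y$, Burkholder's inequality gives
\begin{equation}\label{bdg}
\Big\|\int_0^t\!\!\int Y\,F(dr,dy)\Big\|_P^2+\Big\|\int_0^t\!\!\int Y\,dy\,dr\Big\|_P^2\le C\int_0^t\big\|\,\|Y(r)\|_{(\alpha)}\big\|_P^2\,dr .
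\end{equation}
The Bessel kernel $\sum_k\jp k^{\beta-d}e_k$ is positive. Hence, for a random field $Y$ and deterministic measures with $|\Gamma|\le\Gamma'$,
\begin{equation}\label{pos}
\big\|\,\|Y\Gamma\|_{(\beta)}\big\|_P\le\|\Gamma'\|_{(\beta)}\sup_y\|Y(y)\|_P .
\end{equation}
For a lattice point $x$, let $\Av g(x)$ be the mean of $g$ on $C_x$. If $\Av g=0$, Poincar\'e's inequality on the cells and duality give $\|g\|_{H^{-1}}\le Ch\|g\|_{L^2}$. Since $\alpha-d\le-2s$, interpolation yields
\begin{equation}\label{cell}
\|g\|_{(\alpha)}\le Ch^s\|g\|_{L^2}\qquad\text{if }\Av g=0 .
\end{equation}

\subsection{The discrete Green function}
We give $\TT_h=(h\ZZ/\ZZ)^d$ the uniform probability measure. Norms $|\cdot|_p$, scalar products, convolutions and Fourier coefficients $\hat g(k)$ of lattice functions refer to it, and $\|Y\|_{P,p}=\|\,|Y|_p\|_P$. Frequencies belong to $\cZ=\ZZ^d/n\ZZ^d$ and are represented in $(-\frac n2,\frac n2]^d$. On $\cZ$ and on $\TT_h$, $|\cdot|$ is the distance to $0$. A function is identified with the operator of multiplication by it. We set
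\[ |g|_{(\alpha)}^2=\sum_{k\in\cZ}\jp k^{\alpha-d}|\hat g(k)|^2,\qquad c_h(k)=\prod_{l=1}^d\frac{\sin(\pi hk_l)}{\pi hk_l}.\]
Let $g^\sharp$ be the extension of $g$ that is constant on each cell. Then $\FF g^\sharp=c_h\hat g$ and $\Av e_k=c_h(k)e_k$. Since $\sum_{\mathbf l\in\ZZ^d}c_h(k+n\mathbf l)^2=1$, we have $\|g^\sharp\|_{(\alpha)}\le|g|_{(\alpha)}$. For the same reason,
\begin{equation}\label{noise}
\xi_j=\sqrt\tau\,Q^{1/2}\zeta_j,\qquad 0<Q(k)=\sum_{\mathbf l\in\ZZ^d}f_{k+n\mathbf l}\,c_h(k+n\mathbf l)^2\le C\jp k^{\alpha-d},
\end{equation}
where $Q$ acts as a Fourier multiplier and the $\zeta_j$ are independent standard Gaussian vectors of the real space $L^2(\TT_h)$.

Define
\[ \omega(k)=\frac2\tau\arcsin\Big(\kappa\Big[\sum_l\sin^2(\pi hk_l)\Big]^{1/2}\Big),\qquad \hat S_m(k)=\frac{\tau\sin(t_m\omega(k))}{\sin(\tau\omega(k))} .\]
We write $S_m$ for this multiplier and for its kernel. Solving (\ref{scheme}) frequency by frequency gives
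\begin{equation}\label{duh}
U_i=V_i+\sum_{j<i}S_{i-j}\big[\sigma(U_j)\xi_j+\tau b(U_j)\big],\qquad
\hat V_i=\frac{\cos((t_i+\frac\tau2)\omega)}{\cos(\tau\omega/2)}\hat u_0+\hat S_i\hat v_0 .
\end{equation}
On $\cZ$, $\omega(k)$ is comparable to $|k|$, and $\tau\omega\le2\arcsin(\kappa\sqrt d)<\pi$. For real $k$ with $|k|\le n/4$, the ratio $\omega(k)/|k|$ is a smooth function of $(h|k|,k/|k|)$ that is even in the first variable. By Taylor's formula, the phase error satisfies
\begin{equation}\label{psi}
\psi(k):=\omega(k)-2\pi|k|=-\frac{\pi^3}3h^2|k|^3\Big(\sum_l\frac{k_l^4}{|k|^4}-\kappa^2+O(h^2|k|^2)\Big),
\end{equation}
and $|\nabla^a\psi(k)|\le C_ah^2|k|^{3-a}$ for $0<|k|\le n/4$ and $a\ge0$. It becomes of order one at the frequency
\[ \Lambda=n^{2/3}.\]
For $k\in\cZ$ and $|t-t_m|\le\tau$, these facts imply
\begin{equation}\label{symb}
|\hat S_m(k)|\le C\jp k^{-1},\qquad |\hat S_m(k)-\hat G(t,k)|\le C(h+h^2|k|^2).
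\end{equation}
The two multipliers defining $V_i$ are bounded, and for all $k\in\ZZ^d$ they differ from $\cos(2\pi t_i|k|)$ and $\hat G(t_i,k)$ by $O(h\jp k^2)$. As $\sum_k\jp k^2(|\FF u_0|+|\FF v_0|)<\infty$, we get for $z\in\TT_h$
\begin{equation}\label{data}
|V_i-u^0(t_i)|_\infty\le Ch,\quad |\theta_zV_i-V_i|_\infty\le C|z|,\quad |\theta_zV_i+\theta_{-z}V_i-2V_i|_\infty\le C|z|^2 .
\end{equation}

\section{Convergence results for the leapfrog scheme}\label{conv}

Set
\begin{equation}\label{gamma}
\gamma=\begin{cases}\dfrac{2s}3=\dfrac{2-\alpha}3&\text{if $d=2$, or $\alpha\ge1$, or (\ref{D}) holds,}\\[3mm]
\dfrac s{1+s}=\dfrac{2-\alpha}{4-\alpha}&\text{otherwise.}\end{cases}
\end{equation}
In all cases $\gamma\le2s/3$. We fix a small $\eps\in(0,s/3)$ and take $P\ge4/\eps$. Constants $C$ may depend on $\eps$ and $P$ but never on $n$. We write $X\lesssim Y$ if $X\le Cn^{c_0\eps}Y$, where $c_0$ is an absolute constant.

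The first statement is known for $d=3$ on the whole space \cite{DS,HHN}. We include a short proof for our setting.

\begin{proposition}\label{holder}
For every $P\ge2$, all $t,t'\le T$ and all $x,x'$,
\[ \|u(t,x)-u(t',x')\|_P\le C(|t-t'|+|x-x'|)^{s-\eps}.\]
Moreover, the $(s-\eps)$-H\"older norm of $u$ on $[0,T]\times\TT^d$ has moments of all orders.
\end{proposition}
\pf Let $\Gamma(t)$ be signed measures with $|\Gamma(t)|\le G(t)$, and let $W_\Gamma$ be the integral in (\ref{mild}) with $\Gamma$ in place of $G$. Then $\theta_zW_\Gamma$ is the same integral with $(\theta_zu,\theta_zF)$ in place of $(u,F)$. The noise $\theta_zF-F$ has spectral weights $f_k|e_k(z)-1|^2\le C|z|^{2s-2\eps}\jp k^{\beta-d}$, where $\beta=2-2\eps$. Burkholder's inequality and (\ref{pos}) give
\[ \|W_\Gamma(t,x+z)-W_\Gamma(t,x)\|_P^2\le C|z|^{2s-2\eps}+C\int_0^t\sup_y\|u(r,y+z)-u(r,y)\|_P^2\,dr .\]
With $\Gamma=G$, Gronwall's lemma gives the space estimate for $u$. It then follows for every $W_\Gamma$.

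We have $G(t)=t\nu_t$, where $\nu_t$ is the image under $y\mapsto ty$ of a fixed probability $\nu$ on the closed unit ball. Let $\Gamma_l(t)$ be the image of $ty_l\,\nu(dy)$, so that $|\Gamma_l|\le G$. Let $\varphi_\delta$ be a non-negative smooth mollifier of width $\delta\le1$. Then
\[ \partial_t(G(t)*\varphi_\delta)=\nu_t*\varphi_\delta-\sum_l\Gamma_l(t)*\partial_l\varphi_\delta,\qquad G(0)=0 .\]
The first term contributes at most $C\|\varphi_\delta\|_{(\alpha)}\le C\delta^{s-1}$ to $\|\partial_t(W_G*\varphi_\delta)(t,x)\|_P$. The others contribute $\|W_{\Gamma_l}*\partial_l\varphi_\delta\|_P\le C\delta^{s-\eps-1}$, by the space estimate. Since $\|W_G-W_G*\varphi_\delta\|_P\le C\delta^{s-\eps}$, the choice $\delta=|t-t'|\wedge1$ gives the time estimate. As $\eps$ and $P$ are arbitrary, Kolmogorov's criterion gives the last assertion.\fin

Fix a smooth radial function $0\le\chi\le1$ with $\chi(k)=1$ for $|k|\le1$ and $\chi(k)=0$ for $|k|\ge2$. Let $\varphi^\Lambda$ be the inverse Fourier transform of $\chi(\cdot/\Lambda)$, and $G^\Lambda=G*\varphi^\Lambda$. For $t_{m-1}\le t\le t_m$, we compare the Green functions through the real lattice function
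\begin{equation}\label{K}
K^{m,t}=S_m-\Av G^\Lambda(t),\qquad \hat K^{m,t}(k)=\hat S_m(k)-c_h(k)\chi(k/\Lambda)\hat G(t,k).
\end{equation}
Here $n$ is so large that $2\Lambda<n/2$. Finally, set
\[ \EE=\Big\|\max_{j,x}|U_j(x)-u(t_j,x)|\Big\|_P<\infty .\]
The next proposition is the main estimate of the paper. It is proved in section \ref{transl}.

\begin{proposition}\label{key}
For $\phi\in\{\sigma,b\}$, uniformly in $m,t,j$ and $x\in\TT_h$,
\[ \big\|\,|K^{m,t}(x-\cdot)\,\phi(U_j)|_{(\alpha)}\big\|_P\lesssim n^{-\gamma}+n^{-\gamma/2}\,\EE .\]
\end{proposition}

\begin{Th}\label{upper}
Let $u$ solve (\ref{wave}) on $\RR^d$, $d\in\{2,3\}$, with covariance $|x|^{-\alpha}$, $0<\alpha<2$, Lipschitz coefficients and data in $C_b^4$. Let $U$ be given by (\ref{scheme}) and $\gamma$ by (\ref{gamma}). For every compact set $D$, every $\gamma'<\gamma$ and every $P<\infty$, there is $C$ such that
\[ \Big\|\max_{t_i\le T,\ x\in D\cap h\ZZ^d}|U_i(x)-u(t_i,x)|\Big\|_P\le Ch^{\gamma'} .\]
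Furthermore, this maximum is almost surely $o(h^{\gamma'})$ as $n\to\infty$.
\end{Th}
\pf By section \ref{red} we may work on $\TT^d$. Let $E_j=\max_x\|U_j(x)-u(t_j,x)\|_P$, and fix a grid point $(t_i,x)$. For $r\in[t_j,t_{j+1})$, write $j(r)=j$ and $U^\sharp(r)=U_j^\sharp$. Given integrands $Y^\phi(r,y)$, $\phi\in\{\sigma,b\}$, set
\[ \mathcal I[Y^\phi]=\int_0^{t_i}\!\!\int Y^\sigma F(dr,dy)+\int_0^{t_i}\!\!\int Y^b\,dy\,dr .\]
By (\ref{mild}) and (\ref{duh}), $U_i(x)-u(t_i,x)=B_0+\dots+B_4$, where
\begin{align*}
B_0&=V_i(x)-u^0(t_i,x),\\
B_1&=\mathcal I\big[(K^{i-j(r),t_i-r})^\sharp(x-y)\,\phi(U^\sharp)\big],\\
B_2&=\mathcal I\big[\big((\Av G^\Lambda)^\sharp-G^\Lambda\big)(t_i-r,x-y)\,\phi(U^\sharp)\big],\\
B_3&=\mathcal I\big[G^\Lambda(t_i-r,x-y)\big(\phi(U^\sharp)-\phi(u)\big)\big],\\
B_4&=\big(\varphi^\Lambda*(u-u^0)-(u-u^0)\big)(t_i,x).
\end{align*}
By (\ref{data}) and Proposition \ref{holder}, $\|B_0+B_4\|_P\lesssim\Lambda^{-s}\le n^{-\gamma}$. By (\ref{bdg}) and Proposition \ref{key}, $\|B_1\|_P\lesssim n^{-\gamma}+n^{-\gamma/2}\EE$.

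The integrand of $B_2$ has mean zero on each cell, and
\[ \|(\Av G^\Lambda)^\sharp-G^\Lambda\|_{L^2}\le Ch\|\nabla G^\Lambda\|_{L^2}\le Ch\Lambda^{d/2}\le C .\]
Thus (\ref{bdg}), (\ref{cell}) and Minkowski's inequality give $\|B_2\|_P^2\le Ch^{2s}\sum_{j<i}\tau(1+E_j^2)$. For $B_3$ we apply (\ref{pos}) with $\Gamma'=G*|\varphi^\Lambda|$, whose norm is at most $\|\varphi^\Lambda\|_{L^1}\|G\|_{(\alpha)}\le C$. With Proposition \ref{holder}, this yields $\|B_3\|_P^2\le C\sum_{j<i}\tau(E_j^2+h^{2s-2\eps})$.

The constant in front of $\sum_{j<i}\tau E_j^2$ does not depend on $n$, so the discrete Gronwall lemma applies. There are at most $Cn^4$ grid points and $4/P\le\eps$, hence
\[ \EE\le Cn^{\eps}\max_iE_i\lesssim n^{-\gamma}+n^{-\gamma/2}\EE .\]
For small $\eps$ and large $n$ the last term is absorbed, and $\EE\lesssim n^{-\gamma}$. Since $\eps$ is arbitrarily small and $P$ arbitrarily large, the moment bound follows. The Borel--Cantelli lemma gives the almost sure statement.\fin

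We now show that the order $(2-\alpha)/3$ cannot be improved, even at a single point and however smooth the coefficients are.

\begin{Th}\label{lower}
In the setting of Theorem \ref{upper}, let $u_0$ and $v_0$ be constant, with $\sigma(u_0)\ne0$. There is $c>0$ such that for large $n$, all $t_i\in[T/2,T]$ and all $x\in h\ZZ^d$,
\[ \|U_i(x)-u(t_i,x)\|_2\ge c\,h^{(2-\alpha)/3}.\]
\end{Th}
\pf The left-hand side does not depend on $x$, and we may again work on $\TT^d$. By Proposition \ref{holder}, and since $h^{s-\eps}=o(\Lambda^{-s})$, it is enough to prove $\E\|U_i^\sharp-u(t_i)\|_{L^2}^2\ge c\Lambda^{-2s}$.

Let $\mathcal A=\{k\in\ZZ^d:a\Lambda\le|k|\le2a\Lambda\}$. Since $\sum_lk_l^4/|k|^4\ge1/d>\kappa^2$, (\ref{psi}) allows us to fix $a>0$ so that $c\le|\psi|\le\pi/T$ on $\mathcal A$ for large $n$. Set $H(r,k)=\hat S_{i-j(r)}(k)-\hat G(t_i-r,k)$. For $k\in\mathcal A$, write $\FF(U_i^\sharp-u(t_i))(k)=I_0(k)+\dots+I_3(k)$, where
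\begin{align*}
I_0(k)&=\int_0^{t_i}\!\!\int H(r,k)\,e_{-k}\,\sigma(u)\,F(dr,dy),\\
I_1(k)&=\int_0^{t_i}\!\!\int\hat S_{i-j(r)}(k)\,e_{-k}\big(\sigma(U^\sharp)-\sigma(u)\big)F(dr,dy),\\
I_2(k)&=\int_0^{t_i}\!\!\int\hat S_{i-j(r)}(k)\big((\Av e_{-k})^\sharp-e_{-k}\big)\sigma(U^\sharp)\,F(dr,dy),
\end{align*}
and $I_3$ collects the initial data and the drift terms. We have $\sum_{k\in\mathcal A}\|e_{-k}g\|_{(\alpha)}^2\le C\Lambda^\alpha\|g\|_{L^2}^2$. Hence Theorem \ref{upper} gives $\sum_{\mathcal A}\E|I_1|^2=o(\Lambda^{-2s})$. By (\ref{cell}), $\sum_{\mathcal A}\E|I_2|^2\le C\Lambda^{d-2}h^{2s}(h\Lambda)^2\le Ch^{2s}$. Parseval's identity gives $\sum_{\mathcal A}\E|I_3|^2\le C(h^2+\Lambda^{-2})$. All three sums are $o(\Lambda^{-2s})$.

By continuity, there is $r_0\in(0,T/4]$ such that $\E|\int\sigma(u(r,y))dy|^2\ge\sigma(u_0)^2/2$ for $r\le r_0$. Keeping one Fourier mode in It\^o's isometry, we get $\E|I_0(k)|^2\ge cf_k\int_0^{r_0}H(r,k)^2dr$. With $t=t_i-r\ge T/4$,
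\[ \pi|k|H(r,k)=\sin(t\psi/2)\cos\big(t(2\pi|k|+\psi/2)\big)+O(h\Lambda).\]
The sine is bounded away from zero, and the mean of the squared cosine over $r\in[0,r_0]$ tends to $1/2$. Therefore $\sum_{\mathcal A}\E|I_0|^2\ge c\Lambda^d\Lambda^{\alpha-d}\Lambda^{-2}=c\Lambda^{-2s}$.\fin

\section{Refined estimates of the discrete Green function}\label{green}

This section is deterministic. We first localize the norm $|\cdot|_{(\alpha)}$. Below, $\rho$ runs over the numbers $2^lh\le1$, $l\ge0$, and $B$ over the lattice cubes of side $\rho$. If $J$ is a linear map from a finite-dimensional Hilbert space into $L^2(\TT_h)$, set
\[ [J]^2=\sum_\rho\rho^{-\alpha}\max_B\|1_BJ\|_{\rm op}^2 .\]

\begin{lemma}\label{local}
For every orthonormal basis $(\epsilon_a)$ and all complex lattice functions $K$ and $Y$,
\begin{align}
\sum_a|K\,J\epsilon_a|_{(\alpha)}^2&\le C|K|_2^2\,[J]^2,\label{loc1}\\
|KY|_{(\alpha)}^2&\le C|K|_2^2\sum_\rho\rho^{-\alpha}\max_B|1_BY|_2^2 .\label{loc2}
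\end{align}
\end{lemma}
\pf Fix one cube $B_\rho$ of each side. Given $k$, take the largest $\rho\le\max(h,\frac1{4\jp k})$. Then $\rho\ge\frac1{8\jp k}$ and $|\hat 1_{B_\rho}(k)|\ge c\rho^d$. By Parseval's identity,
\[ |g|_{(\alpha)}^2\le C\sum_\rho\rho^{-\alpha-d}\,h^d\sum_x|(g,1_{x+B_\rho})|^2 .\]
Apply this to $g=KJ\epsilon_a$ and sum over $a$. We have $\sum_a|(KJ\epsilon_a,1_B)|^2\le\|1_BJ\|_{\rm op}^2|1_BK|_2^2$ and $h^d\sum_x|1_{x+B_\rho}K|_2^2=\rho^d|K|_2^2$. This proves (\ref{loc1}), and (\ref{loc2}) is the case of a one-dimensional domain.\fin

Let $\chi_1=\chi$ and $\chi_\lambda=\chi(\cdot/\lambda)-\chi(2\,\cdot/\lambda)$ for $\lambda=2,4,\dots$ Decompose the kernel (\ref{K}) as $K^{m,t}=\sum_{\lambda<2n}K_\lambda$, with $\hat K_\lambda=\chi_\lambda\hat K^{m,t}$, and write $K_\lambda^x=K_\lambda(x-\cdot)$. Set
\[ \eta_\lambda=1\wedge\big((\lambda/\Lambda)^3+h\lambda\big),\qquad \delta_\lambda=\lambda^{-1}+h^2\lambda^2,\qquad s'=s\wedge\tfrac13 .\]
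The number $\eta_\lambda$ is the relative error at frequency $\lambda$, and $\delta_\lambda\in[h,5]$ is the thickness of the numerical wave front. Separating $\lambda\le\Lambda$ from $\lambda>\Lambda$, and using $h=\Lambda^{-3/2}$, one checks that
\begin{equation}\label{eta}
\eta_\lambda\lambda^{-a}\le2\Lambda^{-a}\qquad\text{for }0\le a\le3/2 .
\end{equation}

\begin{lemma}\label{diff}
Uniformly in $m$, $t$, $\lambda$, $x$ and $Y$,
\begin{align}
|K_\lambda|_2&\le C\eta_\lambda\lambda^{d/2-1},\label{K2}\\
|K_\lambda^xY|_{(\alpha)}&\lesssim\eta_\lambda\lambda^{1/2}\delta_\lambda^{s'}\,|Y|_{6-\eps}&&\text{if }d=3,\label{K6}\\
|K_\lambda^xY|_{(\alpha)}&\lesssim\eta_\lambda\lambda^{1/2}\delta_\lambda^{1/4}\,|Y|_4&&\text{if $d=3$ and $\alpha<1$.}\label{K4}
\end{align}
\end{lemma}
\pf We have $|1-c_h(k)|\le Ch^2|k|^2$ and $|1-\chi(k/\Lambda)|\le h^2|k|^3$. With (\ref{symb}), this gives $|\hat K_\lambda|\le C\eta_\lambda/\lambda$, and (\ref{K2}) follows.

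Let $d=3$. We claim that there is a set $\Sigma\subset\TT_h$ such that
\begin{equation}\label{shell}
|K_\lambda|\le Cn^{-2}\ \text{ outside }\Sigma,\qquad |1_{B\cap\Sigma}|_1\le C\rho^2(\rho\wedge n^\eps\delta_\lambda)
\end{equation}
for every cube $B$ of side $\rho$. If $\lambda=1$ or $\lambda>n/8$, then $\delta_\lambda\ge1/64$ and we take $\Sigma=\TT_h$. Otherwise, Poisson's formula shows that $K_\lambda$ is the periodization of the function $\mathcal K$ on $\RR^3$ with Fourier transform
\[ \hat G(t_m,k)\,a_1(k)+\partial_t\hat G(t_m,k)\,a_2(k)-\hat G(t,k)\,a_3(k),\]
where
\[ a_1=\chi_\lambda\frac{2\pi\tau|k|\cos(t_m\psi)}{\sin(\tau\omega)},\qquad a_2=\chi_\lambda\frac{\tau\sin(t_m\psi)}{\sin(\tau\omega)},\qquad a_3=\chi_\lambda\,c_h\,\chi(\cdot/\Lambda).\]
On the support of $\chi_\lambda$ we have $|\nabla^N\psi|\le C_Nh^2\lambda^{3-N}\le C_N\delta_\lambda^N$ for $N\ge1$. Hence $|\nabla^Na_l|\le C_N\delta_\lambda^N$ for $N\ge0$. After integration by parts, the inverse transforms of the $a_l$ and their gradients are bounded by $C_Nn^4(1+|y|/\delta_\lambda)^{-N}$.

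By Kirchhoff's formula, convolution with $G(t)$ or $\partial_tG(t)$ involves only the values of a function and of its gradient on a sphere of radius $t$. As $|t-t_m|\le\delta_\lambda$, we deduce
\[ |\mathcal K(y)|\le C_Nn^4\big(1+\big||y|-t\big|/\delta_\lambda\big)^{-N}.\]
Let $\Sigma$ consist of the lattice points of $\{y:||y|-t|\le n^\eps\delta_\lambda\}+\ZZ^3$. The first part of (\ref{shell}) holds if $N$ is large. The second is trivial if $\rho\le n^\eps\delta_\lambda$. Otherwise it holds because $B$ meets a bounded number of spherical shells, whose thickness is at least $h$.

We apply (\ref{loc2}) to $K_\lambda^x$ and $1_{x-\Sigma}Y$, and then H\"older's inequality. For $p\ge2$ this gives
\[ |K_\lambda^xY|_{(\alpha)}^2\le C|Y|_p^2\Big(n^{-4}+\eta_\lambda^2\lambda\sum_\rho\rho^{-\alpha}\big[\rho^2(\rho\wedge n^\eps\delta_\lambda)\big]^{1-2/p}\Big).\]
The sum has $O(\log n)$ terms. For $p=6-\eps$, each of them is
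\[ \lesssim\rho^{4/3-\alpha}(\rho\wedge\delta_\lambda)^{2/3}\le\rho^{2s-2s'}\delta_\lambda^{2s'}\le\delta_\lambda^{2s'} .\]
For $p=4$ and $\alpha<1$, each of them is $\lesssim\rho^{1-\alpha}\delta_\lambda^{1/2}\le\delta_\lambda^{1/2}$. The term $n^{-4}$ is negligible since $\eta_\lambda,\delta_\lambda\ge h$.\fin

The next lemma replaces the positivity of the Green function. It uses only the bound $|\hat S_m(k)|\le C\jp k^{-1}$. For $p=2$, (\ref{sq}) is the estimate behind the $L^2$ theory of \cite{Pe}.

\begin{lemma}\label{square}
(i) Let $\beta<2$. Let $2\le p<\infty$ if $d=2$, and $2\le p<6$ if $d=3$. For every finite family $(g_a)$ of lattice functions,
\begin{equation}\label{sq}
\Big|\Big(\sum_a\sum_{\ell\in\cZ}\jp\ell^{\beta-d}|S_m(e_\ell g_a)|^2\Big)^{1/2}\Big|_p\le C\Big|\Big(\sum_a|g_a|^2\Big)^{1/2}\Big|_p .
\end{equation}
(ii) Let $d=3$ and $3<q<\infty$. For every $m$ and every $w\ge0$, there is $w'\ge0$ with $|w'|_q\le C|w|_q$ such that
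\begin{equation}\label{weight}
\sum_{\ell\in\cZ}\jp\ell^{\alpha-3}|w\,S_m(e_\ell g)|_2^2\le|w'g|_2^2\qquad\text{for all }g .
\end{equation}
\end{lemma}
\pf (i) Regard $g=(g_a)$ as a vector-valued function. For dyadic $\lambda$ and $\nu$, let $S^\lambda$ be the restriction of the multiplier $S_m$ to $\lambda\le\jp k<2\lambda$, and let $T_{\lambda\nu}g=(S^\lambda(e_\ell g))_{\nu\le\jp\ell<2\nu}$, with values in $\ell^2$. By Parseval's identity, the norm of $T_{\lambda\nu}$ on $L^2$ is at most $C\lambda^{-1}(\lambda\wedge\nu)^{d/2}$.

For fixed $x$, the vectors $S^\lambda(e_\ell g)(x)$ are Fourier coefficients of $S^\lambda(x-\cdot)g$. By Bessel's inequality, the norm of $T_{\lambda\nu}$ on $L^\infty$ is at most $|S^\lambda|_2\le C\lambda^{d/2-1}$. By interpolation, its norm on $L^p$ is at most
\[ C\lambda^{d/2-1}\big(1\wedge\nu/\lambda\big)^{d/p}.\]
Since $d/p>d/2-1$, the sum over $\lambda$ is at most $C\nu^{d/2-1}\log(2\nu)$. After multiplication by $\nu^{(\beta-d)/2}$, this is summable over $\nu$ because $\beta<2$.

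(ii) Define $p\in(2,6)$ by $1/p+1/q=1/2$, and let $\mathcal Q(g)$ be the left-hand side of (\ref{weight}). By (i) and H\"older's inequality, $\sum_a\mathcal Q(g_a)\le C_1|w|_q^2\,|\sum_a|g_a|^2|_{p/2}$. Consider
\[ \Phi(W,\Gamma)=\sum_a\big[(W,|g_a|^2)-\mathcal Q(g_a)\big],\qquad \Gamma=\sum_ag_a\otimes\bar g_a .\]
Here $\Gamma$ ranges over the non-negative operators of trace one, and $W$ over the functions $W\ge0$ with $|W|_{q/2}\le C_1|w|_q^2$. Both sets are compact and convex, and $\Phi$ is affine in each variable. The exponents $p/2$ and $q/2$ are conjugate, so $\max_W\Phi\ge0$ for each $\Gamma$. The minimax theorem provides one $W$ such that $\Phi(W,\Gamma)\ge0$ for all $\Gamma$. Take $w'=\sqrt W$.\fin

\section{Translations of the noise}\label{transl}

We regard $U$ as a function of the Gaussian vector $\zeta=(\zeta_j)$ of (\ref{noise}). Fix a cutoff $\mu\in[1,n]$ if $d=3$, and take $\mu=\infty$ if $d=2$. For $z\in\TT_h$, let $R_z$ be the multiplier equal to $e_k(z)$ for $|k|>\mu$ and to $1$ for $|k|\le\mu$. It is a real orthogonal map, which we apply to each $\zeta_j$. Set
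\[ U^z(\zeta)=\theta_z\,U(R_{-z}\zeta).\]
Then $U^z$ satisfies (\ref{duh}) with $\theta_zV_i$ in place of $V_i$ and with the noise $\xi_j^z=\theta_zR_{-z}\xi_j$. In $\xi^z$, only the frequencies $|k|\le\mu$ have been translated. For $\phi\in\{\sigma,b\}$, let $Z_j=\phi(U_j)$ and $Z_j^z=\phi(U_j^z)$. Then
\begin{equation}\label{split}
Z_j-\theta_zZ_j=(Z_j-Z_j^z)+\theta_z\big(Z_j\circ R_{-z}-Z_j\big).
\end{equation}

We shall average this identity over $z$. Let $\varpi\ge0$ be an even Schwartz function with integral one, whose Fourier transform vanishes for $|k|>1/4$. For $1\le\lambda\le2n$, set
\[ \varpi_\lambda(z)=(h\lambda)^d\sum_{\mathbf l\in\ZZ^d}\varpi(\lambda(z+\mathbf l)),\qquad \Pi_\lambda=\sum_{z\in\TT_h}\varpi_\lambda(z)\,\theta_z .\]
By Poisson's formula, $\varpi_\lambda$ is a symmetric probability on $\TT_h$, and $\Pi_\lambda g$ has only frequencies $|k|\le\lambda/4$. Moreover,
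\begin{equation}\label{mom}
\sum_z\varpi_\lambda(z)|z|^a\le C\lambda^{-a}\qquad\text{for }0\le a\le2 .
\end{equation}
The next two lemmas bound the two terms of (\ref{split}).

\begin{lemma}\label{low}
Let $p$ be as in Lemma \ref{square}(i). Set $A_1=|z|^{s-\eps}$ if $d=2$, and $A_1=|z|\mu^{1-s+\eps}$ if $d=3$. For every $P\ge2$,
\begin{equation}\label{low1}
\|Z_j^z-Z_j\|_{P,p}\le C\|U_j^z-U_j\|_{P,p}\le CA_1 .
\end{equation}
If $d=3$ and (\ref{D}) holds, then with $A_2=|z|^2\mu^{2-s+\eps}$,
\begin{equation}\label{low2}
\|Z_j^z+Z_j^{-z}-2Z_j\|_{P,4}\le C\big(A_1^{5/4}+A_2\big).
\end{equation}
\end{lemma}
\pf Let $\beta=2-2\eps>\alpha$. Say that real fields $\xi_j'$ have amplitude $A$ if they are the images of the $\zeta_j$ by a multiplier whose squared modulus is at most $C\tau A^2\jp k^{\beta-d}$. Suppose that $Y_j$ depends only on $\zeta_0,\dots,\zeta_{j-1}$. Use (\ref{type}), then (\ref{khin}) conditionally on these variables, then (\ref{sq}). This gives
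\begin{equation}\label{stab}
\Big\|\sum_{j<i}S_{i-j}(Y_j\xi_j')\Big\|_{P,p}^2\le CA^2\sum_{j<i}\tau\|Y_j\|_{P,p}^2 .
\end{equation}
The term $\ell=0$ of (\ref{sq}) gives $|S_mg|_p\le C|g|_p$, which controls the drift terms. As $\xi$ has amplitude $1$, Gronwall's lemma shows that $\|U_j\|_{P,p}\le C$.

The multiplier $\theta_zR_{-z}-I$ equals $(e_k(z)-1)1_{|k|\le\mu}$, so $\xi^z-\xi$ has amplitude $A_1$. Write
\[ \sigma(U^z)\xi^z-\sigma(U)\xi=\big(\sigma(U^z)-\sigma(U)\big)\xi^z+\sigma(U)(\xi^z-\xi).\]
Now (\ref{data}), (\ref{stab}) and Gronwall's lemma give (\ref{low1}).

Let $\square Y=Y^z+Y^{-z}-2Y$. The noise $\square\xi$ has amplitude $A_2$, and
\[ \square(\sigma(U)\xi)=(\square\sigma(U))\,\xi+\sigma(U)\,\square\xi+\sum_\pm\big(\sigma(U^{\pm z})-\sigma(U)\big)(\xi^{\pm z}-\xi).\]
By (\ref{D}), $|\square\phi(U)|\le C|\square U|+C\sum_\pm|U^{\pm z}-U|^{5/4}$. Using (\ref{low1}) with the exponents $(5P/4,5)$, we get $\|\square\phi(U_j)\|_{P,4}\le C\|\square U_j\|_{P,4}+CA_1^{5/4}$. Hence (\ref{data}) and (\ref{stab}) yield
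\[ \|\square U_i\|_{P,4}^2\le C\big(A_2+A_1^2+A_1^{5/4}\big)^2+C\sum_{j<i}\tau\|\square U_j\|_{P,4}^2 .\]
Since $A_1^2\le A_2$, Gronwall's lemma gives (\ref{low2}).\fin

\begin{lemma}\label{high}
Let $d=3$. For every real deterministic lattice function $K$,
\[ \big\|\,|K\,(Z_j\circ R_z-Z_j)|_{(\alpha)}\big\|_P\le C\,|K|_2\,|z|^{1/2}\mu^{-s}\big(\mu^{\eps-s}+\EE\big).\]
\end{lemma}
\pf Set
\[ \mathcal B=\max_j\Big(\mu^{\eps-s}\|\sigma(U_j)\|_{P,\infty}+\|(I-\Pi_\mu)\sigma(U_j)\|_{P,\infty}\Big).\]
Comparing $U_j$ with $u(t_j)$, and using Proposition \ref{holder} and (\ref{mom}), we find $\mathcal B\le C(\mu^{\eps-s}+\EE)$. We prove the bound $C|K|_2|z|^{1/2}\mu^{-s}\mathcal B$, where $C$ depends on $\sigma$ and $b$ only through their Lipschitz constants. For fixed $n$, both sides pass to the limit when $\sigma$ and $b$ are mollified. So we may assume that they are smooth with bounded derivatives. Then $U$ is a smooth function of $\zeta$ whose derivatives grow polynomially.

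Define the random operators $J_i=D_\zeta U_i\,|I-R_z|^{1/2}$, with values in $L^2(\TT_h)$. Lemma \ref{rot}, applied to $KZ_j$ with the norm $|\cdot|_{(\alpha)}$, and (\ref{loc1}) give
\begin{equation}\label{red1}
\big\|\,|K(Z_j\circ R_z-Z_j)|_{(\alpha)}\big\|_P\le C|K|_2\,\|[J_j]\|_P .
\end{equation}
Define $q>3$ by $3/q=\alpha/2+\eps=1-s+\eps$. With $\Sq$ the Schatten class, set
\[ M_i=\sup\Big\{\big\|\,\|wJ_i\|_\Sq\big\|_P:\ w\ge0\text{ deterministic},\ |w|_q\le1\Big\}<\infty .\]
Every cube of side $\rho$ lies in one of $O(\rho^{-3})$ fixed sets of measure $O(\rho^3)$. Bounding the maximum over these sets by an $\ell^P$ sum, we obtain
\begin{equation}\label{red2}
\|[J_i]\|_P^2\le C\sum_\rho\rho^{-\alpha-6/P+6/q}M_i^2\le CM_i^2,
\end{equation}
because the exponent equals $2\eps-6/P>0$. It remains to prove $M_i\le C|z|^{1/2}\mu^{-s}\mathcal B$.

Let $N=Q^{1/2}|I-R_z|^{1/2}$, and let ${\rm pr}_j$ be the projection $\zeta\mapsto\zeta_j$. Differentiating (\ref{duh}) gives $J_i=J_i^1+J_i^2+J_i^3$, where
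\begin{gather*}
J_i^1=\sum_{j<i}\sqrt\tau\,S_{i-j}\,\sigma(U_j)\,N\,{\rm pr}_j,\qquad J_i^2=\sum_{j<i}\tau S_{i-j}\,b'(U_j)\,J_j,\\
J_i^3=\sum_{j<i}S_{i-j}\,\xi_j\,\sigma'(U_j)\,J_j .
\end{gather*}
Fix $w\ge0$ with $|w|_q\le1$. By (\ref{kss}) and (\ref{symb}),
\begin{equation}\label{wS}
\|wS_m\|_\Sq\le C,\qquad \|wS_m1_{|k|>\mu/2}\|_\Sq\le C\mu^{3/q-1}=C\mu^{\eps-s}.
\end{equation}

\noindent{\bf Estimate of $J^1$.} The multiplier $N$ vanishes for $|k|\le\mu$. Elsewhere it is at most $C\jp k^{(\alpha-3)/2}(|k||z|)^{1/2}$, so $\|N\|_{\rm op}\le C|z|^{1/2}\mu^{-s}$. Split $Y=\sigma(U_j)$ into $\Pi_\mu Y$ and $Y-\Pi_\mu Y$. The range of the operator $(\Pi_\mu Y)N$ has only frequencies $|k|>\mu/2$. Hence (\ref{wS}) gives
\[ \|wS_mYN\|_\Sq\le C|z|^{1/2}\mu^{-s}\big(\mu^{\eps-s}|Y|_\infty+|Y-\Pi_\mu Y|_\infty\big).\]
The ${\rm pr}_j$ project on orthogonal subspaces. The triangle inequality in $\mathfrak S_{q/2}$, applied to $(wJ_i^1)(wJ_i^1)^*$, therefore gives $\|wJ_i^1\|_\Sq^2\le\sum_j\tau\|wS_{i-j}\sigma(U_j)N\|_\Sq^2$. Thus
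\[ \big\|\,\|wJ_i^1\|_\Sq\big\|_P\le C|z|^{1/2}\mu^{-s}\mathcal B .\]

\noindent{\bf Estimate of $J^2$.} Let $w'$ be the deterministic weight given by Lemma \ref{square}(ii) for $w$ and $m=i-j$. The term $\ell=0$ of (\ref{weight}) shows that $\|wS_mb'(U_j)J_j\|_\Sq\le C\|w'J_j\|_\Sq$. Thus $\|\,\|wJ_i^2\|_\Sq\|_P\le C\sum_{j<i}\tau M_j$.

\medskip
\noindent{\bf Estimate of $J^3$.} The operator $\tilde J=\sigma'(U_j)J_j$ depends only on $\zeta_0,\dots,\zeta_{j-1}$, so $wJ_i^3$ is a sum of martingale differences. We apply (\ref{nck}) conditionally to the $j$-th of them, with the operators $X_\ell=wS_me_\ell\tilde J$ and the weights $\tau Q(\ell)$. By (\ref{noise}) and (\ref{weight}),
\[ \sum_\ell Q(\ell)X_\ell^*X_\ell\le C\tilde J^*w'^2\tilde J\le CJ_j^*w'^2J_j .\]
Next, (\ref{loc1}) shows that for every lattice function $g$,
\[ \sum_\ell Q(\ell)\,\|\tilde J^*(e_{-\ell}g)\|^2\le C\sum_a|g\,\tilde J\epsilon_a|_{(\alpha)}^2\le C|g|_2^2\,[J_j]^2 .\]
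This implies
\[ \sum_\ell Q(\ell)X_\ell X_\ell^*\le C[J_j]^2\,(wS_m)(wS_m)^* .\]
By (\ref{wS}) and (\ref{red2}), the norm of the $j$-th difference in $L^P(\Omega;\Sq)$ is therefore at most
\[ C\sqrt\tau\,\big(\big\|\,\|w'J_j\|_\Sq\big\|_P+\|[J_j]\|_P\big)\le C\sqrt\tau\,M_j .\]
We sum these bounds by means of (\ref{type}).

Collecting the three estimates and taking the supremum over $w$, we get
\[ M_i^2\le C|z|\mu^{-2s}\mathcal B^2+C\sum_{j<i}\tau M_j^2 .\]
Gronwall's lemma, (\ref{red1}) and (\ref{red2}) complete the proof.\fin

\noindent{\bf Proof of Proposition \ref{key}: } If $d=3$, choose $\mu=n^{\gamma/(2s)}\le n^{1/3}$, so that $\mu^{-s}=n^{-\gamma/2}$. There are $O(\log n)$ pieces $K_\lambda$, so it suffices to treat one of them. Average (\ref{split}) against $\varpi_\lambda$ and drop the index $j$. This gives $\|\,|K_\lambda^xZ|_{(\alpha)}\|_P\le T_1+T_2+T_3$, where
\begin{gather*}
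T_1=\big\|\,|K_\lambda^x\,\Pi_\lambda Z|_{(\alpha)}\big\|_P,\qquad
T_2=\Big\|\,\Big|K_\lambda^x\sum_z\varpi_\lambda(z)(Z-Z^z)\Big|_{(\alpha)}\Big\|_P,\\
T_3=\sum_z\varpi_\lambda(z)\big\|\,|(\theta_{-z}K_\lambda^x)(Z\circ R_{-z}-Z)|_{(\alpha)}\big\|_P .
\end{gather*}

\noindent{\bf Estimate of $T_1$.} The frequencies of $K_\lambda^x\,\Pi_\lambda Z$ satisfy $\jp k\ge\lambda/4$. By (\ref{K2}) and (\ref{eta}),
\[ T_1\le C\lambda^{(\alpha-d)/2}|K_\lambda|_2\|Z\|_{P,\infty}\le C\eta_\lambda\lambda^{-s}(1+\EE)\le Cn^{-\gamma}(1+\EE).\]

\noindent{\bf Estimate of $T_3$.} This term vanishes if $d=2$. If $d=3$, the factor $|z|^{1/2}$ of Lemma \ref{high} compensates the factor $\lambda^{1/2}$ of (\ref{K2}). By (\ref{mom}),
\[ T_3\le C\mu^{-s}(\mu^{\eps-s}+\EE)\lesssim n^{-\gamma}+n^{-\gamma/2}\EE .\]

\noindent{\bf Estimate of $T_2$.} There are three cases.

{\it Case $d=2$.} Choose $p$ with $2-4/p>\alpha$. Then (\ref{loc2}) gives $|K_\lambda^xY|_{(\alpha)}\le C|K_\lambda|_2|Y|_p$. By (\ref{K2}), (\ref{low1}) and (\ref{eta}), $T_2\lesssim\eta_\lambda\lambda^{-s}\le2n^{-\gamma}$.

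{\it Case $d=3$ and $\gamma\le s/(1+s)$.} This covers $\alpha\ge1$, and also $\alpha<1$ without (\ref{D}). By (\ref{K6}) and (\ref{low1}),
\[ T_2\lesssim\eta_\lambda\lambda^{-1/2}\delta_\lambda^{s'}\mu^{1-s}.\]
For $\lambda\le\Lambda$, we have $\delta_\lambda\le2/\lambda$ and use (\ref{eta}). For $\lambda\ge\Lambda$, we have $\delta_\lambda\le2h^2\lambda^2$, and $\lambda^{-1/2}(h\lambda)^{2s'}$ is monotone in $\lambda$. In both ranges,
\[ \eta_\lambda\lambda^{-1/2}\delta_\lambda^{s'}\le C\big(\Lambda^{-1/2-s'}+n^{-1/2}\big)\le C\big(n^{-(1+2s)/3}+n^{-1/2}\big).\]
Since $\mu\le n^{1/3}$, we have $n^{-(1+2s)/3}\mu^{1-s}\le n^{-s}$. The condition $\gamma\le s/(1+s)$ means $\mu^{1+s}\le n^{1/2}$, so $n^{-1/2}\mu^{1-s}\le\mu^{-2s}=n^{-\gamma}$. Hence $T_2\lesssim n^{-\gamma}$.

{\it Case $d=3$, $\alpha<1$ and (\ref{D}).} Here $\mu=\Lambda^{1/2}$. As $\varpi_\lambda$ is symmetric, we may replace $Z-Z^z$ by $Z-\frac12(Z^z+Z^{-z})$. By (\ref{K4}) and (\ref{low2}),
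\[ T_2\lesssim\eta_\lambda\lambda^{-3/4}\delta_\lambda^{1/4}\mu^{5(1-s)/4}+\eta_\lambda\lambda^{-3/2}\mu^{2-s}.\]
Considering the same two ranges of $\lambda$, we find $\eta_\lambda\lambda^{-3/4}\delta_\lambda^{1/4}\le C\Lambda^{-1}$. With (\ref{eta}), this gives
\[ T_2\lesssim\Lambda^{-1+5(1-s)/8}+\Lambda^{-(1+s)/2}\le2\Lambda^{-s}=2n^{-\gamma}.\]
The proposition follows.\fin

\appendix
\section{Appendix}

We begin with the periodic covariance used in section \ref{red}.

\begin{lemma}\label{embed}
There are $\delta>0$ and a $\ZZ^d$-periodic function $f$ that satisfies (\ref{fk}) and equals $|x|^{-\alpha}$ for $|x|\le\delta$.
\end{lemma}
\pf We have $|x|^{-\alpha}=c_\alpha\int_0^\infty t^{-\alpha/2-1}e^{-\pi|x|^2/t}dt$. Let $f^1>0$ be the periodization of the part $0<t<1$ of this integral. Its Fourier coefficients $c_\alpha\int_0^1t^{(d-\alpha)/2-1}e^{-\pi t|k|^2}dt$ are comparable to $\jp k^{\alpha-d}$, and $g=|x|^{-\alpha}-f^1$ is smooth near $0$. For $\delta<1/8$, set $f=f^1+g\chi(\cdot/\delta)$ on $[-\frac12,\frac12]^d$ and extend it periodically. At each point of this cube, $f$ is a convex combination of $f^1$ and $|x|^{-\alpha}$, so it is positive. The Fourier coefficients of the correction are real and bounded by $C\delta^d(1+\delta|k|)^{-d}\le C\delta^\alpha\jp k^{\alpha-d}$. It suffices to take $\delta$ small.\fin

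We next recall three classical facts. The spaces are finite-dimensional, $2\le p,q,P<\infty$, and the constants depend only on these exponents.

(a) The spaces $\mathcal X=L^p$ and $\mathcal X=\Sq$ are $2$-uniformly smooth \cite{BCL}. Hence \cite{P1}, martingale differences with values in $\mathcal X$ satisfy
\begin{equation}\label{type}
\Big\|\sum_jd_j\Big\|_{L^P(\Omega;\mathcal X)}^2\le C\sum_j\|d_j\|_{L^P(\Omega;\mathcal X)}^2 .
\end{equation}

(b) Let $\xi$ be a real centered Gaussian field on $\TT_h$ with covariance $\sum_\ell r_\ell e_\ell(x-y)$, and let $X$ be a linear map. If $X$ takes values in $L^p$, then
\begin{equation}\label{khin}
\|X(\xi)\|_{L^P(\Omega;L^p)}\le C\Big|\Big(\sum_\ell r_\ell|X(e_\ell)|^2\Big)^{1/2}\Big|_p .
\end{equation}
If $X$ takes values in $\Sq$, and $X_\ell=X(e_\ell)$, then
\begin{equation}\label{nck}
\|X(\xi)\|_{L^P(\Omega;\Sq)}\le C\Big\|\Big(\sum_\ell r_\ell X_\ell^*X_\ell\Big)^{1/2}\Big\|_\Sq+C\Big\|\Big(\sum_\ell r_\ell X_\ell X_\ell^*\Big)^{1/2}\Big\|_\Sq .
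\end{equation}
These are the Gaussian forms of Khintchine's inequality and of its non-commutative version \cite{LP}, combined with the equivalence of Gaussian moments. They are applied to the expansion of $\xi$ along the real and imaginary parts of the $e_\ell$. Since $r_\ell=r_{-\ell}$, the square sums are the ones displayed.

(c) For a function $w$ and a Fourier multiplier $S$, the Kato--Seiler--Simon inequality \cite{S} reads
\begin{equation}\label{kss}
\|wS\|_\Sq\le|w|_q\Big(\sum_k|\hat S(k)|^q\Big)^{1/q}.
\end{equation}
On $\TT_h$ it follows by interpolation between the cases $q=2$ and $q=\infty$.

We end with the inequality for rotations. The square root in it produces the factor $|z|^{1/2}$ of Lemma \ref{high}.

\begin{lemma}\label{rot}
Let $\zeta$ be a standard Gaussian vector in a Euclidean space, and let $R$ be an orthogonal map of this space. Let $X$ be a smooth map into another Euclidean space, with derivatives of polynomial growth. Then, with a constant depending only on $P$,
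\[ \big\|\,|X(R\zeta)-X(\zeta)|\,\big\|_P\le C\,\big\|\,\|DX(\zeta)\,|I-R|^{1/2}\|_{\rm HS}\big\|_P .\]
\end{lemma}
\pf On the orthogonal complement of $\ker(I+R)$, write $R=e^\Theta$ with $\Theta$ antisymmetric and $\|\Theta\|_{\rm op}<\pi$, and set $A=\frac12|\Theta|^{1/2}$. On $\ker(I+R)$, set $\Theta=0$ and $A=\pi/2$. Let $\mathsf C=\cos A$ and $\mathsf S=\sin A$. Let $B=\Theta\mathsf C\mathsf S^{-1}$ on the range of $\Theta$, and $B=0$ on its kernel. These operators commute, and the spectral theorem gives
\[ \mathsf CR=\mathsf Ce^\Theta,\qquad B\mathsf S=\Theta\mathsf C,\qquad AA^*+BB^*\le C|I-R| .\]
Let $\zeta'$ be an independent copy of $\zeta$, and let $\mathcal N$ be the norm on the right-hand side of the statement. Conditioning on $\zeta$, we obtain
\begin{equation}\label{AB}
\|DX(\zeta)A\zeta'\|_P+\|DX(\zeta)B\zeta'\|_P\le C\mathcal N .
\end{equation}
Set $y_t=\cos(tA)\zeta+\sin(tA)\zeta'$ and $y_t'=-\sin(tA)\zeta+\cos(tA)\zeta'$. The pair $(y_t,y_t')$ has the law of $(\zeta,\zeta')$, and $\frac d{dt}y_t=Ay_t'$. Let $\tilde X(x)=\E X(\mathsf Cx+\mathsf S\zeta')$. By Jensen's inequality and (\ref{AB}),
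\[ \|X(\zeta)-\tilde X(\zeta)\|_P\le\int_0^1\|DX(y_t)Ay_t'\|_P\,dt\le C\mathcal N .\]
The same bound holds with $R\zeta$ in place of $\zeta$. Moreover $\tilde X(R\zeta)=\tilde X(e^\Theta\zeta)$, and $e^{t\Theta}\zeta$ has the law of $\zeta$. Hence
\[ \|\tilde X(R\zeta)-\tilde X(\zeta)\|_P\le\|D\tilde X(\zeta)\Theta\zeta\|_P,\qquad D\tilde X(\zeta)\Theta\zeta=\E\big[DX(y_1)\,\Theta\mathsf C\zeta\,\big|\,\zeta\big].\]
Now $\Theta\mathsf C\zeta=B\mathsf C\zeta'-By_1'$. Gaussian integration by parts in $\zeta'$ gives
\[ \E\big[DX(y_1)B\mathsf C\zeta'\,\big|\,\zeta\big]=\sum_{a,a'}(\Theta\mathsf C^2)_{aa'}\,\E\big[\partial_a\partial_{a'}X(y_1)\,\big|\,\zeta\big]=0,\]
because $\Theta\mathsf C^2$ is antisymmetric. Thus $D\tilde X(\zeta)\Theta\zeta=-\E[DX(y_1)By_1'\,|\,\zeta]$. By (\ref{AB}), its $L^P$ norm is at most $C\mathcal N$.\fin

\end{document}
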